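\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\E}{\mathbb{E}}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Choice-Based Network Revenue Management:\\ Constant Regret and Price of Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A seller with limited resources decides which products to offer, and customers choose at random among them. The standard policies follow a deterministic linear program. They are within a constant of optimal when that program is nondegenerate, but near a degenerate capacity the best guarantee over $T$ periods has been $O(\sqrt T)$. We show that degeneracy is not an obstacle. For every network and choice model, and every price vector outside a finite union of hyperplanes, offering the assortment with the largest weight in the re-solved program loses at most a constant against the optimal policy. The constant is independent of the capacities and the horizon, and a variant needs only $O(\log\log T)$ solves. If the choice probabilities must be learned, the loss is $O(\log T)$. At the exceptional prices the same rule can lose order $\sqrt T$. For arbitrary prices we determine the $\sqrt T$ term of the optimal revenue and give a batch policy that loses $o(\sqrt T)$. The method is the small-$\sigma$ analysis developed for dispatch in power networks, applied to a hindsight problem in which customer choice becomes additive noise.
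\end{abstract}

\section{Introduction}

Airlines, hotels and retailers sell products that draw on shared resources. They control sales through the assortment they offer, and each customer buys one of the offered products or leaves. This is choice-based network revenue management \cite{GIPD,LvR}. Its optimal policy solves a dynamic program whose size is exponential in the number of resources. In practice one solves a linear program (LP) in which demand equals its mean. Following the LP solution over $T$ periods has a \emph{regret}, or loss against the optimal policy, of $O(\sqrt T)$.

Jasin and Kumar \cite{JK} proved that re-solving the LP reduces the regret to a constant when the LP is nondegenerate. Their bound deteriorates as the capacities approach a degenerate point, which is what happens when capacity is sized to match expected demand. For accept/reject control with independent demand, this restriction has been removed. Reiman and Wang \cite{RW} obtained regret $o(\sqrt T)$, and constant regret followed in \cite{AG,BW,VB}. Those proofs compare the policy with a seller who knows total demand in advance. Under customer choice, demand depends on the offers, and a seller who knew each customer's preferences could earn order $T$ more. The LP is not a usable benchmark either, since at a degenerate capacity it can be too high by order $\sqrt T$. To our knowledge it has remained open whether a simple policy achieves constant regret, or even $o(\sqrt T)$, under customer choice without nondegeneracy.

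We use an idea from power systems. Zhang, Rajagopal and Tse \cite{ZRT} study a two-stage dispatch problem in which forecast errors of size $\sigma$ perturb the right-hand side of an LP. They observe that a quantity whose nominal value is much larger than $\sigma$ stays positive after the errors are revealed. Only the tight constraints matter, and each of them still permits corrections in one direction. The optimal dispatch is then the nominal one plus $\sigma$ times the solution of a reduced problem. The added cost is linear in $\sigma$, and they call its slope the price of uncertainty. In our problem, with $t$ periods left, $\sigma$ is $\sqrt t$.

Our first result answers the question for all price vectors outside a finite union of hyperplanes. Offering the assortment with the largest LP weight has \emph{constant regret, uniformly over all capacities and horizons} (Theorem~\ref{thm:main}). The rule needs only rough knowledge of the LP solution, so it extends to unknown choice probabilities with regret $O(\log T)$ (Theorem~\ref{thm:learn}).

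The main step is to put customer choice into the form to which the small-$\sigma$ argument applies. We give each product its own Poisson clock, which runs at the rate at which the product is being chosen. A seller who sees all the clocks in advance faces the nominal LP with an additive error of size $\sqrt t$. An assortment whose nominal weight is much larger than $\sqrt t$ is therefore still used by this seller, and offering it now costs almost nothing. The argument does not identify an optimal basis, so it is unaffected by degeneracy.

Our second result covers all prices. When the LP has optimal solutions with different sales, the seller can choose among their variances, and an LP-based rule can lose order $\sqrt T$. We derive a reduced Gaussian problem whose value is the exact price of uncertainty. It yields a policy with regret $o(\sqrt T)$ (Theorem~\ref{thm:price}). We do not obtain constant regret at the exceptional prices.

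Several ingredients come from earlier work. The largest-weight rule, and the accounting of regret against a hindsight benchmark one period at a time, are due to Vera and Banerjee \cite{VB}. Vera, Banerjee and Gurvich \cite{VBG} extended them to other problems, including the pricing of a single product from a finite menu; that is the closest result to ours. Our schedule of infrequent solves follows Bumpensanti and Wang \cite{BW}, and the clocks are the classical random time change \cite{EK}. What is new is the benchmark for networks with choice and the proof that it is attainable. Recent work on degeneracy treats accept/reject models \cite{JMZ,Z26,LZ26} or continuous prices \cite{AJS}; see also \cite{WW} and the survey \cite{BBP}. With unknown probabilities, our problem is a bandit with knapsacks \cite{BKS,AD}, for which logarithmic regret was known under nondegeneracy or in special cases \cite{FJ,SS,LSY}. Gaussian corrections to a degenerate LP appear for restless bandits in \cite{YWY}, and our reduced problem is related to limit theorems with a controlled variance \cite{Peng}.

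Section~\ref{sec:model} describes the model. Section~\ref{sec:single} uses a single resource to show the effects of degeneracy and of tied prices. Section~\ref{sec:net} treats general networks, and Section~\ref{sec:con} concludes. The more technical proofs are in the Appendix.

\section{Model Setup}\label{sec:model}

\subsection{The Selling Process}

There are $m$ resources, with initial inventory $B\in\R_+^m$. There are also finite sets of actions $\mc A$, outcomes $\mc O$ and options $\mc U$, the last partitioned into nonempty sets $\mc U_o$, $o\in\mc O$. In each of $T$ periods the seller takes an action $a$ and earns $r_a$. An outcome $o$ is drawn from a distribution $q_a$, independently of the past. The seller then picks an option $u\in\mc U_o$, earns $\rho_u$ and consumes $A_u\in\R_+^m$.

In the \emph{choice model}, the actions are assortments and $r=0$. The outcomes are the products and ``no purchase'', each with a single option, and $\rho$ lists the prices, with $0$ for no purchase. The purchase probabilities $q_a$ are arbitrary. Finite price menus fit the same form. So do personalized offers, where an action assigns an assortment to each customer type. In the \emph{independent demand model} there is one action, the outcome is a request, and the options are to reject it or to serve it in one of several ways.

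A \emph{move} $j$ consists of an action $a_j$ and an option $u_j(o)$ for each outcome in the support of $q_j:=q_{a_j}$. Let $\mc M$ be the set of all moves. In the choice model a move is just an assortment. Move $j$ has mean reward $\bar r_j$, and its consumption has mean $\bar A_j$ and covariance $\Sigma_j$. It is \emph{feasible} at inventory $b$ if $A_{u_j(o)}\le b$ for every $o$ in the support. We assume there is an \emph{idle} move that never consumes anything. A policy selects a feasible move in each period. Let $V^*(b,t)$ be the optimal expected revenue with inventory $b$ and $t$ periods left.

Throughout, $\|\cdot\|$ is the $\ell_1$ norm and $q_{\min}$ is the smallest positive outcome probability. The positive constants $C$ and $c$ may change from line to line. They depend on the data above but not on the inventory or the horizon.

\subsection{The Nominal Problem}

Replacing consumption by its mean gives the nominal LP
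\begin{equation}\label{eq:lp}
\varphi(b,t)=\max\{\bar r\cdot s:\ \bar As\le b,\ \textstyle\sum_j s_j=t,\ s\ge0\}.
\end{equation}
We call $s_j$ the \emph{weight} of move $j$. Since $\bar A_j\ge q_{\min}A_{u_j(o)}$, every feasible $s$ satisfies
\begin{equation}\label{eq:feas}
s_j\ge 1/q_{\min}\quad\Longrightarrow\quad j\text{ is feasible at }b.
\end{equation}
We use two standard facts. For each matrix $M$ there is a constant $C$ with the following properties.
\begin{itemize}
\item[(H1)] If $\{v:Mv\le e\}$ is nonempty, every $v$ lies within $C\|(Mv-e)^+\|$ of it \cite{Hoffman}.
\item[(H2)] If $\max\{f\cdot v:Mv\le e\}$ and $\max\{f\cdot v:Mv\le e'\}$ are both finite, every optimal solution of the first lies within $C\|e-e'\|$ of an optimal solution of the second \cite[Thm.~10.5]{Schrijver}.
\end{itemize}

\subsection{Regret and Price of Uncertainty}

The regret of a policy is $V^*(B,T)$ minus its expected revenue. For a capacity rate $b>0$, the price of uncertainty is
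\[
p=\lim_{T\to\infty}\frac{T\varphi(b,1)-V^*(Tb,T)}{\sqrt T}.
\]
It is the part of the loss against the LP that no policy can avoid. Theorem~\ref{thm:price} shows that the limit exists.

\subsection{The No-Tie Condition}

\begin{defn}
An instance has \emph{no ties} if, for every $b\ge0$ and $t>0$, all optimal solutions of \eqref{eq:lp} have the same expected outcome counts $y^*(b,t)=\sum_js_jq_j$.
\end{defn}

The condition places no restriction on capacities. The LP may be degenerate, its dual may have many solutions, and the optimal mix of assortments need not be unique.

\begin{prop}\label{prop:generic}
The independent demand model never has ties. For each network and choice model, the price vectors with ties lie in a finite union of hyperplanes.
\end{prop}
\begin{proof}
With one action $a$, every solution has counts $tq_a$. In the choice model, suppose two optimal solutions have different counts. The optimal face is a polytope, so one of its edges changes the counts by some $d\neq0$. An edge direction spans the null space of a subset of the constraint rows. Up to scaling, $d$ therefore belongs to a finite set that does not depend on $b$, $t$ or the prices. The entries of $d$ sum to zero, so $d$ is nonzero on some product. Revenue is constant along the edge, so $\rho\cdot d=0$.
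\end{proof}

\section{Single-Resource Case}\label{sec:single}

\subsection{A Degenerate Capacity}

Suppose each sale uses one unit of a single resource. A narrow assortment sells with probability $\pi_1$ and has mean revenue $\bar r_1>0$. A wide one sells with probability $\pi_2>\pi_1$ and has mean revenue $\bar r_2>\bar r_1$, with $\bar r_2/\pi_2<\bar r_1/\pi_1$. Let $B=\pi_1T$. The nominal solution offers the narrow assortment throughout.

Sales deviate from their mean by order $\sqrt T$. A surplus is corrected with the wide assortment, which recovers $\lambda_-=(\bar r_2-\bar r_1)/(\pi_2-\pi_1)$ per unit. A shortage is corrected by closing, which costs $\lambda_+=\bar r_1/\pi_1>\lambda_-$ per unit. Corollary~\ref{cor:gauss} below gives
\[
p=(\lambda_+-\lambda_-)\sqrt{\pi_1(1-\pi_1)/(2\pi)}.
\]
Each correction works in one direction only, like the backflow on a congested line in \cite{ZRT}. Using one early and the other later wastes $\lambda_+-\lambda_-$ per unit. The seller should therefore postpone a correction until its weight is well above the remaining noise.

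\subsection{Tied Prices}\label{sec:tie}

Now let $B=T$. Product 1 uses one unit, costs 1 and is always bought when offered. Product 2 uses two units, costs 2 and is bought with probability $1/2$. At most one product can be offered. Offering product 1 throughout earns $T$, which is optimal.

At every state it is also optimal in \eqref{eq:lp} to put weight $\min(b,t)$ on product 2 and the rest on idling. A policy that follows this solution earns at most $\min(T,2X)$, where $X$ is binomial with parameters $T$ and $1/2$. Its regret is at least $\E(T-2X)^+\sim\sqrt{T/(2\pi)}$. Thus the no-tie condition cannot be dropped from Theorem~\ref{thm:main}.

\section{Network Case}\label{sec:net}

We give two policies. Each idles whenever the prescribed move is infeasible.

\medskip
\noindent\textbf{Algorithm 1} (largest weight). In each period, find any optimal solution of \eqref{eq:lp} at the current state $(b,t)$ and play a move of largest weight.

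\medskip
\noindent\textbf{Algorithm 2} (staged). While $t\ge2(m+1)(t^{3/4}+1)$, run the following stage. Afterwards, idle.\\
\textbf{Step 1:} Find a basic optimal solution $s$ of \eqref{eq:lp} at the current state $(b,t)$.\\
\textbf{Step 2:} Play each move $j$ for $\lfloor(s_j-t^{3/4})^+\rfloor$ consecutive periods, where $t$ is the value in Step 1.

\begin{thm}\label{thm:main}
Suppose there are no ties. There is a constant $C$ such that Algorithms 1 and 2 have regret at most $C$ for all $B\in\R_+^m$ and all $T$. Algorithm 2 solves $O(\log\log T)$ linear programs and changes its move $O(\log\log T)$ times.
\end{thm}

Both algorithms commit only to the part of the nominal plan that the remaining noise is unlikely to overturn. To show that such a commitment is almost free, we need a benchmark in which the noise perturbs an LP.

\subsection{The Hindsight Problem}

We first separate actions from options. Let $Q$ have columns $q_a$, let $A$ have columns $A_u$, and let $G_{ou}=1$ if $u\in\mc U_o$ and $G_{ou}=0$ otherwise. Then
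\begin{equation}\label{eq:lp2}
\varphi(b,t)=\max\{r\cdot x+\rho\cdot z:\ Qx=Gz,\ Az\le b,\ \textstyle\sum_ax_a=t,\ x,z\ge0\}.
\end{equation}
Indeed, a solution $s$ of \eqref{eq:lp} gives expected action counts $x$ and option counts $z$. Conversely, given $(x,z)$ with $y=Qx$, take $s_j=x_{a_j}\prod_oz_{u_j(o)}/y_o$, with the product over the support of $q_j$ and with $s_j=0$ if $x_{a_j}=0$. Both maps preserve the objective and the outcome counts.

For $K>\max_{a,u}\{|r_a|,|\rho_u|\}$ and $y,n\in\R^{\mc O}$, define
\begin{equation}\label{eq:F}
F(y,n,b)=\max_{x,z\ge0}\big\{r\cdot x+\rho\cdot z-K\|Qx-y\|-K\|Gz-n\|-K\|(Az-b)^+\|\big\}.
\end{equation}
Here $y$ is the demand that the actions must generate and $n$ is the demand that must be served. The maximum is attained because $\|Qx\|=\|x\|$ and $\|Gz\|=\|z\|$. It is the value of an LP with $(y,n,b)$ on the right-hand side, and it is $K$-Lipschitz in each argument. For $b\ge0$, the value $F(y,0,b)$ does not depend on $b$, and $F(0,0,b)=0$.

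\begin{lem}\label{lem:sharp}
Suppose there are no ties and $K$ is large enough. Let $b\ge0$, $t>0$ and $y^*=y^*(b,t)$. Every $n\ge0$ with $\|n\|=t$ satisfies
\[
F(n,n,b)\le\varphi(b,t)-c\|n-y^*\|.
\]
Moreover, $F(y^*,y^*,b)=\varphi(b,t)$, and every optimal solution of \eqref{eq:lp2} attains this maximum.
\end{lem}

The proof is in Appendix~\ref{app:sharp}. Fix such a $K$.

Let $E_{o,i}$, for $o\in\mc O$ and $i\ge1$, be independent exponential variables of mean one. They are the gaps between successive rings of the clock of outcome $o$. For a nonnegative integer vector $n$, let
\[
Y_o(n)=\sum_{i=1}^{n_o+1}E_{o,i}.
\]
Up to one gap, this is the clock time needed to see outcome $o$ exactly $n_o$ times. Define
\begin{equation}\label{eq:H}
H(b,t)=\max_{\|n\|=t}F(Y(n),n,b),\qquad W(b,t)=\E[H(b,t)-H(b,0)],
\end{equation}
where the maximum is over nonnegative integer vectors. The seller in \eqref{eq:H} knows all the gaps and picks the outcome counts, but must run each clock for the required time. All randomness is now in the additive error $Y(n)-n$.

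The function $W$ is $K$-Lipschitz in $b$, and $W(b,0)=0$. For a move $j$ that is feasible at $b$, define its \emph{loss}
\[
\Gamma(b,t,j)=W(b,t)-\bar r_j-\sum_oq_j(o)\,W(b-A_{u_j(o)},t-1).
\]

\begin{lem}\label{lem:safe}
Suppose there are no ties, $t\ge1$, and $j$ is feasible at $b$.
\begin{enumerate}
\item $\Gamma(b,t,j)\ge0$.
\item If $j$ has weight at least $h\ge0$ in some optimal solution of \eqref{eq:lp}, then $\Gamma(b,t,j)\le Ct\,e^{-ch^2/t}$.
\item $\Gamma(b,t,j)\le C$.
\end{enumerate}
\end{lem}

Part 2) is the small-$\sigma$ observation of \cite{ZRT} in quantitative form, with $\sigma=\sqrt t$.

\begin{proof}
Write $a=a_j$. Run the clocks at rates $q_a$ until one rings. That is, let
\[
\xi=\min_{o:\,q_a(o)>0}E_{o,1}/q_a(o),
\]
let $J$ be the minimizing outcome, and put $u=u_j(J)$. Form new gaps $\tilde E$ by deleting $E_{J,1}$ from the sequence of $J$ and subtracting $\xi q_a(o)$ from $E_{o,1}$ for each $o\ne J$. By memorylessness, $\xi$, $J$ and $\tilde E$ are independent, $\E\xi=1$, $J$ has law $q_a$, and $\tilde E$ has the law of $E$. Define $\tilde Y$ and $\tilde H$ from $\tilde E$. With $e_J$ the unit vector,
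\begin{equation}\label{eq:shift}
Y(n'+e_J)=\tilde Y(n')+\xi q_a\qquad\text{for all }n'.
\end{equation}
Also, $\Gamma(b,t,j)=\E\mc L$, where
\[
\mc L=H(b,t)-\xi r_a-\rho_u-\tilde H(b-A_u,t-1).
\]

1) Let $n'$ and $(x,z)$ attain $\tilde H(b-A_u,t-1)$. Use $n'+e_J$ and $(x+\xi e_a,z+e_u)$ in $H(b,t)$. By \eqref{eq:shift}, all three penalties in \eqref{eq:F} are unchanged, and the reward grows by $\xi r_a+\rho_u$. Hence $\mc L\ge0$.

2) Let
\[
\Delta=\sum_o\max_{0\le k\le t}\Big|\sum_{i=1}^{k+1}E_{o,i}-k\Big|.
\]
Then $\xi\le\Delta$, and $\|Y(n)-n\|\le\Delta$ whenever $\|n\|=t$. Since $|F(y,n,b)|\le K(\|y\|+\|n\|)$ for $b\ge0$, we have $\mc L\le C(t+\Delta)$.

Let $n$ attain $H(b,t)$. Round $y^*=y^*(b,t)$ to a nonnegative integer vector $n^\circ$ with $\|n^\circ\|=t$ and $\|n^\circ-y^*\|\le|\mc O|$. The Lipschitz property gives
\[
F(n,n,b)\ge H(b,t)-K\Delta\ge F(Y(n^\circ),n^\circ,b)-K\Delta\ge\varphi(b,t)-2K|\mc O|-2K\Delta.
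\]
By Lemma~\ref{lem:sharp}, both $n$ and $Y(n)$ lie within $C(1+\Delta)$ of $y^*$.

The optimal solution in the hypothesis gives an optimal $(x^*,z^*)$ in \eqref{eq:lp2} with $x^*_a\ge h$ and $y^*_J\ge z^*_u\ge q_{\min}h$. This pair attains $F(y^*,y^*,b)$. By (H2), $F(Y(n),n,b)$ has a maximizer $(x,z)$ within $C(1+\Delta)$ of $(x^*,z^*)$. So there is a constant $c_0\in(0,1)$ such that, on the event $1+\Delta\le c_0h$,
\[
x_a\ge\xi,\qquad z_u\ge1,\qquad n_J\ge1.
\]
On this event the step in part 1) can be reversed. Using $n-e_J$ and $(x-\xi e_a,z-e_u)$ in $\tilde H(b-A_u,t-1)$ shows that $\mc L\le0$.

We have $h\le t$. The maximal form of Bernstein's inequality gives $\Pr(1+\Delta>c_0h)\le Ce^{-ch^2/t}$, and Doob's inequality gives $\E\Delta^2\le Ct$. The Cauchy--Schwarz inequality now yields the claim.

3) For bounded $t$, use part 2) with $h=0$. For large $t$, a move of largest weight has weight at least $t/|\mc M|$. It is feasible by \eqref{eq:feas}, and its loss is at most $C$ by part 2). Since $W$ is Lipschitz in $b$, the losses of two feasible moves at the same state differ by at most $C$.
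\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let a policy play $j_t$ at inventory $b_t$ when $t$ periods are left. By telescoping, its expected revenue is $W(B,T)-\E\sum_t\Gamma(b_t,t,j_t)$. Part 1) of Lemma~\ref{lem:safe}, applied to the optimal policy, gives $V^*\le W$. Hence, for every policy,
\begin{equation}\label{eq:regret}
\text{regret}\le\E\sum_{t=1}^T\Gamma(b_t,t,j_t).
\end{equation}
Under Algorithm 1 the selected move has weight at least $t/|\mc M|$. Once $t\ge|\mc M|/q_{\min}$, it is feasible and its loss is at most $Cte^{-ct}$. These bounds are summable, and each of the remaining periods contributes at most $C$. Algorithm 2 is treated in Appendix~\ref{app:staged}.
\end{proof}

\subsection{Unknown Choice Probabilities}

Suppose the seller knows the support of each $q_a$ but not its values. Let $N_a$ be the number of past plays of action $a$. Let $\hat r_j$ and $\hat A_j$ be the means of move $j$ under the empirical outcome distribution of $a_j$. If $N_{a_j}=0$, use any distribution on the support. Put
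\[
\kappa=|\mc O|\max_u\max\{|\rho_u|,\|A_u\|\},\qquad
\epsilon_j=\max\Big\{t^{-1/4},\ \min\big\{1,\sqrt{2\ln T/N_{a_j}}\big\}\Big\}.
\]

\noindent\textbf{Algorithm 3} (optimistic).\\
\textbf{Step 1:} Solve \eqref{eq:lp} over the moves feasible at $b$, with rewards $\hat r_j+\kappa\epsilon_j$ and consumptions $\hat A_j-\kappa\epsilon_j\mathbf 1$.\\
\textbf{Step 2:} Play a move that maximizes $s_j\epsilon_j$.

\begin{thm}\label{thm:learn}
Suppose there are no ties. For all $B\in\R^m_+$ and $T\ge2$, Algorithm 3 has regret at most $C\ln T$ against the optimal policy that knows the probabilities.
\end{thm}

Step 1 is the optimistic LP of \cite{AD}. Step 2 selects the move that contributes most to the error of that LP. Either the move is still poorly estimated, which happens $O(\log T)$ times, or the error is small relative to its weight, and then Lemma~\ref{lem:safe} applies. The proof is in Appendix~\ref{app:learn}. The order $\log T$ cannot be improved in general, since ample inventory gives an ordinary multi-armed bandit \cite{LR}.

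\subsection{Arbitrary Prices}

We now allow ties. Fix $b>0$ and $\beta\in\R^m$, and let $B_T=Tb+\beta\sqrt T+o(\sqrt T)$. In this subsection and its proofs, constants may also depend on $b$ and $\beta$.

Let $\mc S$ be the optimal set of \eqref{eq:lp} at $(b,1)$, and write $\varphi_0=\varphi(b,1)$. Put $\theta(\lambda)=\max_j(\bar r_j-\lambda\cdot\bar A_j)$. Let $\Lambda$ be the set of $\lambda\ge0$ that minimize $\lambda\cdot b+\theta(\lambda)$. This is the set of optimal dual prices. It is a polytope because $b>0$ and the idle move consumes nothing. Define
\[
g(v)=\min_{\lambda\in\Lambda}\lambda\cdot v.
\]
By LP duality there is $\epsilon_0>0$ such that
\begin{equation}\label{eq:local}
\varphi(b+v,1)=\varphi_0+g(v)\qquad\text{for }\|v\|\le\epsilon_0.
\end{equation}

The \emph{perturbed problem} with resolution $L$ has state $(k,Z)$, where $k$ counts the steps taken with each move and $Z\in\R^m$. It starts at $(0,0)$. A step with move $j$ is \emph{legal} if $(k+e_j)/L\le s$ for some $s\in\mc S$. The step increases $k_j$ by one and adds an independent $N(0,\Sigma_j/L)$ vector to $Z$. When no step is legal, the problem ends with payoff $g(\beta-Z)$. At that point $L-|\mc M|\le\|k\|\le L$.

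Let $f_k(Z)$ be the optimal expected payoff from $(k,Z)$, and let $\gamma_L=f_0(0)$. These functions do not depend on $T$. Apart from a linear term, they depend only on a projection of $Z$ of dimension $\dim\Lambda$. This parallels the collapse of a congested network to a few buses in \cite{ZRT}. Computing them may still take time exponential in the size of the instance.

\medskip
\noindent\textbf{Algorithm 4} (batched). Let $\ell=\lfloor(1-1/L)T/L\rfloor$. Idle in place of any infeasible play.\\
\textbf{Step 1:} While some step is legal, choose the one that is optimal in the perturbed problem at $(k,Z)$, and play its move for $\ell$ periods. Here $Z$ is the total deviation of consumption from its mean, divided by $\sqrt{\ell L}$.\\
\textbf{Step 2:} Solve \eqref{eq:lp} once at the current state. Play each move $\lfloor s_j\rfloor$ times, and then idle.

\begin{thm}\label{thm:price}
For every instance, the limit $\gamma=\lim_{L\to\infty}\gamma_L$ exists, and
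\[
V^*(B_T,T)=T\varphi_0+\gamma\sqrt T+o(\sqrt T).
\]
For each large $L$, Algorithm 4 has regret at most $C\sqrt{T/L}+o(\sqrt T)$, where $C$ does not depend on $L$.
\end{thm}

Letting $L$ grow slowly with $T$ gives regret $o(\sqrt T)$. The price of uncertainty is $p=-\gamma$ at $\beta=0$. When the optimal sales are unique, the seller has no control over the relevant variance, and $\gamma$ is a Gaussian integral.

\begin{cor}\label{cor:gauss}
Suppose all $s\in\mc S$ have the same outcome counts. Let $Z\sim N(0,\sum_js_j\Sigma_j)$ for any $s\in\mc S$. Then $\gamma=\E g(\beta-Z)$. In particular, $p=\E\max_{\lambda\in\Lambda}\lambda\cdot Z$.
\end{cor}

The proofs are in Appendices~\ref{app:price} and~\ref{app:gauss}.

\section{Conclusion}\label{sec:con}

Under customer choice, a degenerate capacity can lower the optimal revenue by order $\sqrt T$, but it does not make a nearly optimal policy hard to find. For generic prices, committing only to the large part of the nominal plan is optimal up to a constant, and learning the choice probabilities adds only $O(\log T)$. Tied prices create a variance control problem, which we solved to within $o(\sqrt T)$. Two questions remain. One is whether constant regret is possible at tied prices with computation per period independent of $T$. The other is the best dependence of the constant in Theorem~\ref{thm:main} on the size of the network and on the distance from a tie.

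\appendix

\subsection{Proof of Lemma~\ref{lem:sharp}}\label{app:sharp}

Take $x,z\ge0$, and put
\[
v=\|Qx-n\|+\|Gz-n\|+\|(Az-b)^+\|,\qquad \delta=\varphi(b,t)-r\cdot x-\rho\cdot z.
\]
Since $\sum_ax_a=\|Qx\|$ and $\|n\|=t$, the pair $(x,z)$ violates the constraints of \eqref{eq:lp2} by at most $2v$ in total. By (H1) it lies within $Cv$ of a feasible point. Hence $\delta\ge-K_0v$ for a constant $K_0$ that does not depend on $K$.

Add to \eqref{eq:lp2} the constraint that the objective is at least $\varphi(b,t)$, and apply (H1) again. This gives an optimal $(x^*,z^*)$ within $C(v+\delta^+)$ of $(x,z)$. Since $Qx^*=y^*$,
\[
\|n-y^*\|\le\|n-Qx\|+\|x-x^*\|\le C(v+\delta^+).
\]
For $K\ge K_0+1$ we get $\delta+Kv\ge\delta^++v\ge c\|n-y^*\|$. Minimizing the left side over $(x,z)$ proves the inequality. At $n=y^*$, every optimal solution of \eqref{eq:lp2} has $v=\delta=0$, which proves the rest.

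\subsection{Proof of Theorem~\ref{thm:main} for Algorithm 2}\label{app:staged}

A basic solution has at most $m+1$ positive weights. A stage that starts with $t$ periods left therefore ends with at most $(m+1)(t^{3/4}+1)\le t/2$ left, so there are $O(\log\log T)$ stages. A move that becomes infeasible stays infeasible, so each stage has at most $2(m+1)$ changes of move.

Fix a stage that starts at $(b,t)$ with solution $s$, and draw the outcomes of all its scheduled plays in advance. At any point in the stage, let $k$ count the scheduled plays so far, and let $\zeta$ be their consumption minus $\bar Ak$. By the maximal Hoeffding inequality, $\|\zeta\|\le t^{2/3}$ throughout the stage, except with probability $Ce^{-ct^{1/3}}$. Assume this event holds and $t$ exceeds a suitable constant.

Suppose no play has yet been replaced by idling, so the inventory is $b-\bar Ak-\zeta$. The vector $s-k$ is optimal at $(b-\bar Ak,t-\|k\|)$, since adding $k$ to a better solution would improve on $s$. By (H2), the LP at the actual state has an optimal solution within $Ct^{2/3}$ of $s-k$. The next scheduled move $j$ has $s_j-k_j\ge t^{3/4}$, so its weight in that solution is at least $t^{3/4}/2$. It is feasible by \eqref{eq:feas}, and its loss is at most $Cte^{-c\sqrt t}$ by Lemma~\ref{lem:safe}. By induction this holds for every play of the stage.

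Using part 3) of Lemma~\ref{lem:safe} on the exceptional event, the expected loss of the stage is at most $Ct^2e^{-c\sqrt t}+Cte^{-ct^{1/3}}$. This is summable over $t$, and different stages start at different $t$. The stages with bounded $t$ and the final idle periods contribute at most $C$. Now apply \eqref{eq:regret}.

\subsection{Proof of Theorem~\ref{thm:learn}}\label{app:learn}

The LP in Step 1 is always feasible because of the idle move. By Hoeffding's inequality and a union bound, except with probability $2|\mc A||\mc O|T^{-3}$, every empirical probability is within $\sqrt{2\ln T/N_a}$ of its true value at all times with $N_a\ge1$. The exceptional event contributes at most $C$ to \eqref{eq:regret}. Outside it, $\hat r_j$ and each entry of $\hat A_j$ are within $\kappa\epsilon_j$ of their true values.

Fix a state $(b,t)$. By \eqref{eq:feas}, an optimal solution of \eqref{eq:lp} gives each infeasible move weight less than $1/q_{\min}$. Transferring these weights to the idle move gives a feasible point of the optimistic LP, whose value is therefore at least $\varphi(b,t)-C$.

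Let $s$ be the optimistic solution, and let $\eta=\sum_is_i\epsilon_i\ge t^{3/4}\ge1$. Then
\[
\bar As\le b+2\kappa\eta\mathbf 1,\qquad \bar r\cdot s\ge\varphi(b,t)-C-2\kappa\eta.
\]
By (H1), some optimal solution $s^*$ of \eqref{eq:lp} lies within $C\eta$ of $s$. The selected move $j$ satisfies $\eta\le|\mc M|s_j\epsilon_j$. Hence $\|s-s^*\|\le C_1s_j\epsilon_j$ for a constant $C_1\ge1$.

Put $\epsilon_*=1/(2C_1)$. If $\epsilon_j\le\epsilon_*$, then
\[
s_j^*\ge s_j/2\ge s_j\epsilon_j/2\ge t^{3/4}/(2|\mc M|).
\]
The loss is then at most $Cte^{-c\sqrt t}$, which is summable over $t$. If $\epsilon_j>\epsilon_*$, then $t<\epsilon_*^{-4}$ or $N_{a_j}<2\epsilon_*^{-2}\ln T$. This happens in at most $C\ln T$ periods, each with loss at most $C$. The theorem follows from \eqref{eq:regret}.

\subsection{Proof of Theorem~\ref{thm:price}}\label{app:price}

We first record the classical bound for a fixed plan, in the uniform form that we need.

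\begin{lem}\label{lem:static}
From any state $(b',t)$ with $t\ge1$, Step 2 of Algorithm 4 earns at least $\varphi(b',t)-C\sqrt t$ in expectation.
\end{lem}
\begin{proof}
Let $D$ be the largest norm of the running deviation between the realized and mean consumption of the executed plays. By Doob's inequality, $\E D\le C\sqrt t$. When resource $i$ blocks a play, its inventory is below $\max_u\|A_u\|$. That inventory is at least the mean use of $i$ by all plays skipped so far, minus $D$. Each play blocked by $i$ has mean use of $i$ at least $c$. Hence at most $C(1+D)$ plays are skipped. Each costs at most $C$, and so does the rounding of $s$.
\end{proof}

In the rest of the proof $L$ is fixed and large, $T\to\infty$, and $C$ does not depend on $L$.

\emph{Batches in place of Gaussians.} Every $f_k$ has the same Lipschitz constant as $g$. The deviation of $\ell$ independent plays of move $j$, divided by $\sqrt{\ell L}$, tends to $N(0,\Sigma_j/L)$ in the Wasserstein-1 distance as $\ell\to\infty$. Replacing a Gaussian step by such a batch therefore changes the expectation of $f_k$ by $o(1)$, uniformly in $Z$. There are at most $L$ steps. So with batches, the rule in Step 1 has expected payoff at least $\gamma_L-o(1)$. Also, no strategy has expected payoff above $\gamma_L+o(1)$, even if it randomizes and sees the individual outcomes of past batches.

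\emph{Lower bound.} Let $\delta=1/L$. Consider Step 1 with every scheduled play executed, and let $\zeta$ be its total deviation. At its end $\ell k\le(1-\delta)Ts$ for some $s\in\mc S$, so its mean consumption is at most $(1-\delta)Tb$. Put $v=B_T-Tb-\zeta$. Except with probability exponentially small in $T$, every play is indeed feasible and $\|v\|\le\epsilon_0\delta T$.

On this event, let $s^v$ be optimal at $(b+v/(\delta T),1)$. The vector
\[
(1-\delta)Ts+\delta Ts^v-\ell k
\]
is feasible for \eqref{eq:lp} at the state where Step 2 begins. By \eqref{eq:local}, its value is $T\varphi_0+g(v)-\ell\,\bar r\cdot k$. At most $CT/L+L$ periods remain. By Lemma~\ref{lem:static}, Algorithm 4 earns at least $T\varphi_0+\E g(v)-C\sqrt{T/L}-o(\sqrt T)$. Since $g$ is homogeneous and Lipschitz, and $\ell L/T\to1-1/L$, this is at least
\begin{equation}\label{eq:lower}
T\varphi_0+\sqrt T\,(\gamma_L-C/\sqrt L-o(1)).
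\end{equation}

\emph{Upper bound.} Run the optimal policy, reading the outcomes of each move from its own independent sequence. Let $N_j$ be the number of plays of move $j$, and let $\zeta$ be the total deviation of consumption. Then $\bar AN+\zeta\le B_T$ and $\E\|\zeta\|^2\le CT$. For each $\lambda\in\Lambda$ we have $\bar r\cdot N\le T\theta(\lambda)+\lambda\cdot(B_T-\zeta)$. Therefore
\begin{equation}\label{eq:path}
\bar r\cdot N\le T\varphi_0+g(B_T-Tb-\zeta).
\end{equation}
Lemma~\ref{lem:static} and (H2) give $\E[\bar r\cdot N]=V^*(B_T,T)\ge T\varphi_0-C\sqrt T$. With \eqref{eq:path}, this yields $\E(T\varphi_0-\bar r\cdot N)^+\le C\sqrt T$. By (H1), the expected distance from $N$ to $T\mc S$ is at most $C\sqrt T$. Hence the event
\[
\mc G=\{\|N-Ts\|\le T^{2/3}\text{ for some }s\in\mc S\}
\]
has probability $1-o(1)$.

Choose $s^\circ\in\mc S$ with the largest support, and call that support $\mc M^*$. Now let
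\[
\delta=\frac{2}{L\min_{j\in\mc M^*}s_j^\circ}\le\frac12,\qquad \ell=\Big\lceil\frac{T}{(1-\delta)L}\Big\rceil.
\]
Cut the outcome sequence of each move in $\mc M^*$ into batches of length $\ell$. Define a strategy for the perturbed problem with batches as follows. It simulates the optimal policy and takes a step $j$ whenever that policy opens a new batch of $j\in\mc M^*$. It generates the outcomes of other moves privately. If a required step is illegal, or the simulation has ended, it finishes by a fixed rule that depends only on $k$.

On $\mc G$, and for large $T$, the numbers $k_j=\lceil N_j/\ell\rceil$ of opened batches satisfy
\[
k_j/L\le(1-\delta)s_j+2/L\le(1-\delta)s_j+\delta s_j^\circ,\qquad j\in\mc M^*.
\]
Since $\mc S$ is convex, all the required steps are legal. There are at least $(T-T^{2/3})/\ell\ge(1-\delta)L-1$ of them, so at most $\delta L+1\le C$ finishing steps remain.

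Let $\zeta'$ be the total deviation of the batches used by this strategy. On $\mc G$, it differs from $\zeta$ in two ways. First, $\zeta$ includes the moves outside $\mc M^*$. These are played $O(\sqrt T)$ times in expectation, so their deviation has expected norm $o(\sqrt T)$. Second, $\zeta'$ includes the unread ends of the last opened batches and the finishing steps. These are at most $C\ell$ plays whose outcomes are fresh given the history of the policy, so their deviation has expected norm at most $C\sqrt{T/L}$. The complement of $\mc G$ contributes $o(\sqrt T)$ by the Cauchy--Schwarz inequality. Thus
\[
\E\|\zeta'-\zeta\|\le C\sqrt{T/L}+o(\sqrt T).
\]
We also have $\E g(\beta-\zeta'/\sqrt{\ell L})\le\gamma_L+o(1)$ and $\ell L/T\to1/(1-\delta)$. Taking expectations in \eqref{eq:path} gives
\begin{equation}\label{eq:upper}
V^*(B_T,T)\le T\varphi_0+\sqrt T\,(\gamma_L+C/\sqrt L+o(1)).
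\end{equation}

By \eqref{eq:lower} and \eqref{eq:upper}, the lower and upper limits of $(V^*(B_T,T)-T\varphi_0)/\sqrt T$ are both within $C/\sqrt L$ of $\gamma_L$, for every large $L$. They are therefore equal, and $\gamma_L$ converges to their common value. Subtracting \eqref{eq:lower} from \eqref{eq:upper} gives the regret bound.

\subsection{Proof of Corollary~\ref{cor:gauss}}\label{app:gauss}

Take $\lambda,\lambda'\in\Lambda$ and $s\in\mc S$. Put $v=\lambda-\lambda'$ and $w_o(\lambda)=\max_{u\in\mc U_o}(\rho_u-\lambda\cdot A_u)$. By complementary slackness, every move with $s_j>0$ attains both $\theta(\lambda)$ and $\theta(\lambda')$. So each of its options attains both $w_o(\lambda)$ and $w_o(\lambda')$, and
\[
v\cdot\bar A_j=\theta(\lambda')-\theta(\lambda)=v\cdot b,\qquad v\cdot A_{u_j(o)}=w_o(\lambda')-w_o(\lambda).
\]
With $y=\sum_js_jq_j$, it follows that
\[
\sum_js_j\,v^{\top}\Sigma_jv=\sum_oy_o\big(w_o(\lambda')-w_o(\lambda)\big)^2-(v\cdot b)^2.
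\]
By hypothesis, this is the same for all $s\in\mc S$. Let $P$ be the orthogonal projection onto the span of $\Lambda-\Lambda$. The set $\Lambda-\Lambda$ contains a neighborhood of zero in that span. Hence $P(\sum_js_j\Sigma_j)P$ is the same for all $s\in\mc S$.

Fix $\lambda_0\in\Lambda$. For every centered $Z$,
\[
\E g(\beta-Z)=\lambda_0\cdot\beta+\E\min_{\lambda\in\Lambda}(\lambda-\lambda_0)\cdot(\beta-PZ).
\]
Under any strategy in the perturbed problem, $PZ$ is a martingale with conditionally Gaussian increments of covariance $O(1/L)$. Its total predictable covariance is within $O(1/L)$ of the common matrix above, because the final $k/L$ is within $|\mc M|/L$ of $\mc S$. The martingale central limit theorem and the bounded second moments give $\gamma_L\to\E g(\beta-Z)$, with $Z$ as in the statement.

\end{document}
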